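# The Auslander–Iyama correspondence for arbitrary cluster tilting subcategories of exact dg categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen classified $d$-Auslander exact dg categories by pairs $(\mathcal P,\mathcal I)$ of dg categories. We strengthen this in two ways. First, we prove a correspondence that needs neither projective-injective objects nor a bound on the global dimension. Second, we determine exactly which categories come from a $d$-cluster tilting subcategory of an exact dg category, and we reconstruct that ambient category. In particular, every weakly idempotent complete $d$-exact dg category is $d$-cluster tilting in a unique weakly idempotent complete connective exact dg category.

## 1. Introduction

We work with small dg categories over a commutative ring $k$. **Additive and exact dg categories are assumed connective and weakly idempotent complete**; pretriangulated ones need not be connective. Chen's correspondence already identifies a category with its weak idempotent completion. Equivalence means quasi-equivalence preserving the given structure. We often write $\mathcal A$ for $H^0\mathcal A$.

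A subcategory $\mathcal M$ of an exact dg category $\mathcal E$ is *$d$-cluster tilting* if every object has a right $\mathcal M$-approximation that is a deflation and a left one that is an inflation, and
$$\mathcal M=\{X:\mathbb E^i(\mathcal M,X)=0,\ 0<i<d\}=\{X:\mathbb E^i(X,\mathcal M)=0,\ 0<i<d\}.$$

### Known results

Extending Iyama's theorem [Iy], Chen [C3] classified exact dg categories with enough projectives and $\operatorname{gl.dim}\le d+1\le\operatorname{dom.dim}$. They correspond to *$d$-cluster tilting pairs*: additive dg categories $\mathcal I\subseteq\mathcal P$ such that $\mathcal I$ is covariantly finite in
$$(\mathcal P*\mathcal P[1]*\dots*\mathcal P[d])\cap\ker\operatorname{Ext}^{\ge1}(-,\mathcal I).$$
He also proved a version for $d=0$ [C2] and an Iyama–Solberg version [C4].

These theorems require projective-injectives, and they do not produce a category in which $\mathcal P$ is cluster tilting. Indeed, $(\operatorname{proj}\Gamma,\operatorname{add}e\Gamma)$ is a $d$-cluster tilting pair for every finite-dimensional algebra $\Gamma$, every idempotent $e$ and every $d$.

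For actual cluster tilting subcategories, the best results I know are the following.

* **Quillen exact categories.** Auslander-type correspondences are proved in [HKR, EN, Gr]. Kvamme [Kv] showed that every weakly idempotent complete $d$-exact category is $d$-cluster tilting in a unique weakly idempotent complete exact category.
* **Pretriangulated dg categories.** In the idempotent complete case, Tomonaga [To] proved an Auslander correspondence and a bijection between $d$-cluster tilting subcategories and $d$-stable dg categories. He credits Hanihara with an independent proof of the reconstruction part.
* **Other exact dg categories.** Mochizuki [Mo] proved an Auslander correspondence for extended module categories. Mochizuki and Nakaoka [MN] introduced $d$-exact dg categories and proved that $d$-cluster tilting subcategories are $d$-exact.
* **Defects.** Exact structures are classified by their defects in [En]. This is extended to ordinary $d$-exact categories in [Kl], and to dg categories with $d=1$ in [Og].

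### First result: a correspondence without injectives

Let $\mathcal A$ be an exact dg category with enough projectives $\mathcal P$. Put $\mathcal C_0=\mathcal A$. Let $\mathcal C_{j+1}$ consist of the objects $X$ such that, for every $Z\in\mathcal A$ and $\delta\in\mathbb E(Z,X)$, there is a conflation
$$X\xrightarrow{f}P\to Y\qquad\text{with } P\in\mathcal P,\quad Y\in\mathcal C_j,\quad f_*\delta=0 .$$
We say that $\mathcal A$ has *weak dominant dimension* $\operatorname{wdom}\mathcal A\ge n$ if $\mathcal P\subseteq\mathcal C_n$. A morphism to an injective kills every $\delta$, so $\operatorname{dom.dim}\mathcal A\ge n$ implies $\operatorname{wdom}\mathcal A\ge n$.

For an object $X$ of a triangulated category containing $\mathcal P$, put
$$h_iX=\operatorname{Hom}(-[i],X)|_{\mathcal P},\qquad h^iX=\operatorname{Hom}(X,-[i])|_{\mathcal P}.$$
These are right and left $H^0\mathcal P$-modules respectively.

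Let $\mathcal Z$ be a class of left modules closed under submodules, quotients, extensions and direct sums. Call $f:X\to P$, with $P\in\mathcal P$, *dense* if $\operatorname{coker}h^0f\in\mathcal Z$. Call $\mathcal Z$ *localizing of finite type* if every $x\in U(P)$ with $U\in\mathcal Z$ is killed by a dense morphism $P\to P'$.

Given an exact dg category $\mathcal K$ with enough projectives $\mathcal P$, and such a class $\mathcal Z$, define subcategories of $D^b(\mathcal K)$ by
$$\mathcal K^{(m)}=\mathcal P*\dots*\mathcal P[m-1]*\mathcal K[m],\qquad \mathcal A^{(m)}=\{X\in\mathcal K^{(m)}:h^iX\in\mathcal Z\text{ for all }i>0\}.$$
The pair $(\mathcal K,\mathcal Z)$ is *$n$-admissible* if $\mathcal A^{(0)}=\mathcal K$ and every object of $\mathcal A^{(n-1)}$ has a dense morphism to an object of $\mathcal P$.

Finally, let $\Omega^n\mathcal A$ be the subcategory of $n$-th syzygies. Let $\mathcal Z_{\mathcal A}$ be the class of left modules in which every element is killed by an inflation between projectives.

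**Theorem A.** *For $n\ge1$, the assignments $\mathcal A\mapsto(\Omega^n\mathcal A,\mathcal Z_{\mathcal A})$ and $(\mathcal K,\mathcal Z)\mapsto\mathcal A^{(n)}$ are inverse bijections between equivalence classes of*

1. *exact dg categories $\mathcal A$ with enough projectives and $\operatorname{wdom}\mathcal A\ge n$;*
2. *$n$-admissible pairs $(\mathcal K,\mathcal Z)$.*

*The categories $\mathcal A$ and $\mathcal K$ have the same projectives $\mathcal P$ and the same derived category. Moreover:*

* *(a) $\operatorname{gl.dim}\mathcal A\le n$ if and only if $\mathcal K=\mathcal P$.*
* *(b) $\mathbb E^{n+1}(\mathcal A,\mathcal P)=0$ if and only if $\mathbb E^{>0}(\mathcal K,\mathcal P)=0$.*
* *(c) The following are equivalent: $\operatorname{dom.dim}\mathcal A\ge n$; $\operatorname{dom.dim}\mathcal A\ge1$; and $\mathcal Z=\{U:U(\mathcal I)=0\}$ for a covariantly finite, summand-closed additive subcategory $\mathcal I\subseteq\mathcal P$. In this case $\mathcal I$ is the subcategory of projective-injectives. For such a $\mathcal Z$, admissibility means that $\mathbb E^{>0}(\mathcal K,\mathcal I)=0$ and that $\mathcal I$ is covariantly finite in $\mathcal A^{(n-1)}$.*

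For $n=d+1$, imposing (a) and (c) gives the main theorem of [C3]. Imposing (b) and (c) gives that of [C4].

The generalization is strict even under (a). Take $\mathcal K=\operatorname{proj}\mathbb Z$ and let $\mathcal Z$ be the torsion groups. This pair is $n$-admissible for all $n$, because each $h^0X$ is finitely generated, but it does not satisfy (c). For $n=1$ it gives $\operatorname{mod}\mathbb Z$.

### Second result: the cluster tilting correspondence

Fix $d\ge1$. For an additive dg category $\mathcal P$, put
$$\mathcal T=\operatorname{tr}\mathcal P=H^0\operatorname{pretr}\mathcal P,\qquad \mathcal T_{[a,b]}=\mathcal P[a]*\dots*\mathcal P[b],$$
and let $\mathcal T_{\ge a}$ and $\mathcal T_{\le b}$ be the evident unions.

A *$d$-defect* is an object $S\in\mathcal T$ with $h_iS=0$ for $i\ne0$ and $h^iS=0$ for $i\ne d+1$. A class of finitely presented modules is *Serre* if it contains $0$, is closed under extensions, and contains $L$ and $U/L$ whenever $L$ is a finitely generated submodule of a member $U$. A *defect class* is an isomorphism-closed class $\mathcal S$ of $d$-defects such that both $h_0\mathcal S$ and $h^{d+1}\mathcal S$ are Serre.

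For an exact dg category $\mathcal A$ with enough projectives, put
$$\mathcal S_{\mathcal A}=\{S\in\mathcal A: h^iS=0\text{ for all integers }i\le d\},$$
computed in $D^b(\mathcal A)$.

**Theorem B.** *There are bijections between equivalence classes of:*

1. *pairs $(\mathcal E,\mathcal M)$, where $\mathcal M$ is a $d$-cluster tilting subcategory of an exact dg category $\mathcal E$;*
2. *pairs $(\mathcal P,\mathcal S)$, where $\mathcal S$ is a defect class on an additive dg category $\mathcal P$;*
3. *exact dg categories $\mathcal A$ with enough projectives and $\operatorname{gl.dim}\mathcal A\le d+1\le\operatorname{wdom}\mathcal A$, such that*
   * *(C1) every $X$ has a conflation $S\to X\to Y$ with $S\in\mathcal S_{\mathcal A}$ and $\operatorname{pd}Y\le d$;*
   * *(C2) every morphism from a projective $P$ to $S\in\mathcal S_{\mathcal A}$ is a deflation $P\to S'$ followed by an inflation $S'\to S$, with $S'\in\mathcal S_{\mathcal A}$;*
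   * *(C3) $h_iS=0$ for $S\in\mathcal S_{\mathcal A}$ and $i>0$;*
4. *$d$-exact dg categories, as defined in §7.*

*Here $\mathcal M\simeq\mathcal P\simeq\operatorname{proj}\mathcal A$, $\mathcal S=\mathcal S_{\mathcal A}$ and $D^b(\mathcal A)=\mathcal T$. With $\pi$ the quotient functor,*
$$D^b_{dg}(\mathcal E)\simeq\operatorname{pretr}(\mathcal P)/\operatorname{thick}\mathcal S,\qquad \mathcal E=\pi\mathcal T_{\ge0}\cap\pi\mathcal T_{\le0},\qquad \mathcal A=\{X\in\mathcal T_{[0,d+1]}:\pi X\in\mathcal E\}.$$
*The category $\mathcal E$ has enough injectives if and only if $\mathcal A$ is $d$-Auslander in Chen's sense. Chen's pair is then $(\mathcal M,\operatorname{inj}\mathcal E)$.*

Thus one of Chen's pairs comes from a $d$-cluster tilting subcategory exactly when its Auslander category satisfies (C1)–(C3), and the ambient category is then unique. The realization theorems of Kvamme and Tomonaga are the two extreme cases of Theorem B (§8). To my knowledge, Theorem A is new in this generality, as are the existence, uniqueness and Auslander characterization in Theorem B for general exact dg categories.

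Several ideas are borrowed. The quotient and its fundamental domain follow Amiot, Guo, Wu and Tomonaga [Am, Gu, Wu, To]. Defect classes follow [En, Kl, Og], and (C1)–(C2) are modelled on [HKR, EN]. Writing $\mathcal E$ as an intersection of two halves of its derived category is in the spirit of [SW]. The pushout arguments in §3 adapt those of [C3, C4].

## 2. Preliminaries

Subcategories are full and closed under isomorphisms. An additive subcategory $\mathcal R$ of a triangulated category is *cancellative* if $X\oplus Y\in\mathcal R$ and $Y\in\mathcal R$ imply $X\in\mathcal R$. This is equivalent to weak idempotent completeness.

If $\mathcal R$ is extension-closed, its conflations are the triangles with three terms in $\mathcal R$. We call $\mathcal R$ *effaceable* if every $X\to Y[i]$, with $X,Y\in\mathcal R$ and $i>0$, is killed by a deflation $X'\to X$.

We use the following results of Chen [C1, §6], [C2, §3].

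* An extension-closed subcategory of a pretriangulated dg category becomes an exact dg category after applying $\tau_{\le0}$, with $\mathbb E(X,Y)=\operatorname{Hom}(X,Y[1])$. We always use this structure.
* An exact dg category $\mathcal E$ has a universal exact morphism to a pretriangulated dg category $D^b_{dg}(\mathcal E)$. This identifies $\mathcal E$, in the above sense, with an extension-closed generating subcategory, and $\mathbb E^i(X,Y)=\operatorname{Hom}(X,Y[i])$ for $i>0$. In particular $\mathcal E$ is effaceable. Dually, positive extensions are killed by inflations.

We also use dg quotients, which enhance Verdier quotients and have the corresponding universal property [Dr].

**Lemma 2.1.** *Let $\mathcal R$ be extension-closed and cancellative, and let $X\xrightarrow fY\xrightarrow gZ$ be in $\mathcal R$. If $gf$ is an inflation, so is $f$. The dual holds for deflations.*

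*Proof.* The cone of $(f,gf):X\to Y\oplus Z$ is an extension of $\operatorname{cone}(gf)$ by $Y$. It is also isomorphic to $\operatorname{cone}(f)\oplus Z$. ∎

**Lemma 2.2.** *Let $G:\mathcal D\to\mathcal D'$ be a triangle functor. Let $\mathcal R\subseteq\mathcal D$ and $\mathcal R'\subseteq\mathcal D'$ be extension-closed, effaceable and generating, with $\mathcal R'$ the essential image of $\mathcal R$. If $G$ is bijective on $\operatorname{Hom}(X,Y[i])$ for $X,Y\in\mathcal R$ and $i\le1$, then $G$ is an equivalence.*

*In particular, a pretriangulated dg category is the dg derived category of any extension-closed, cancellative, effaceable, generating subcategory.*

*Proof.* Conflations in $\mathcal R'$ lift to $\mathcal R$. We prove bijectivity for $i\ge2$ by induction.

A class in $\operatorname{Hom}(GX,GY[i])$ comes from $\operatorname{Hom}(GX'',GY[i-1])$ for some conflation $X''\to X'\to X$. This gives surjectivity.

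Likewise, a class in $\operatorname{Hom}(X,Y[i])$ comes from some $\alpha:X''\to Y[i-1]$. If $G$ kills the class, then $G\alpha$ extends to $GX'$. By induction $\alpha$ extends to $X'$, so the class is zero.

Dévissage finishes the proof. ∎

Let $\mathcal P$ be an additive subcategory of a triangulated category. Call $\mathcal R$ *$\mathcal P$-resolving* if it is extension-closed and cancellative, $\mathcal P\subseteq\mathcal R\subseteq\mathcal P*\mathcal R[1]$, and $\operatorname{Hom}(\mathcal P,\mathcal R[i])=0$ for $i>0$. Such an $\mathcal R$ is effaceable. It has enough projectives, namely the summands in $\mathcal R$ of objects of $\mathcal P$.

**Lemma 2.3.** *If $\mathcal R$ is $\mathcal P$-resolving, so is $\mathcal R^+=\mathcal P*\mathcal R[1]$. The fibre of any right $\mathcal P$-approximation of an object of $\mathcal R^+$ lies in $\mathcal R$.*

*Proof.* Since $\operatorname{Hom}(\mathcal P,\mathcal R[2])=0$, we have $\mathcal R[1]*\mathcal P\subseteq\mathcal P*\mathcal R[1]$. Hence $\mathcal R^+$ is extension-closed.

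An object $X\in\mathcal R^+$ has a morphism $P'\to X$ with fibre $X_1'\in\mathcal R$, and this is a right approximation. If $P\to X$ is another one, with fibre $X_1$, then the fibre of $P\oplus P'\to X$ is isomorphic to both $X_1\oplus P'$ and $X_1'\oplus P$. So $X_1\in\mathcal R$.

Suppose $X\oplus Y$ and $Y$ lie in $\mathcal R^+$. Then $X$ and $Y$ have right approximations, with fibres $X_1$ and $Y_1$ say. By the above, $X_1\oplus Y_1$ and $Y_1$ lie in $\mathcal R$. Thus $X_1\in\mathcal R$ and $X\in\mathcal R^+$. The other conditions are clear. ∎

Now let $\mathcal P$ be an additive dg category and $\mathcal T=\operatorname{tr}\mathcal P$. We record standard facts about its weight structure (cf. [Bo]). By Lemma 2.3, each $\mathcal T_{[0,m]}$ is $\mathcal P$-resolving, and $\mathcal T$ is the union of the $\mathcal T_{[a,b]}$. For $a\le b$,
$$X\in\mathcal T_{[a,b]}\iff h_iX=0\ (i<a)\ \text{ and }\ h^iX=0\ (i>b).\tag{2.1}$$
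The forward implication is connectivity. Conversely, suppose $X\in\mathcal T_{[a',b']}$, $a'<b'$ and $h_{a'}X=0$. In a triangle $P[a']\to X\to X'$ with $X'\in\mathcal T_{[a'+1,b']}$, the first map vanishes. So $X'\cong X\oplus P[a'+1]$, and $X\in\mathcal T_{[a'+1,b']}$ by cancellation. The upper bound is lowered dually.

If $X\in\mathcal T_{\ge0}$, there is a triangle $X_1\to P\to X$ with $X_1\in\mathcal T_{\ge0}$. Applying this twice shows that $h_0X$ is finitely presented. Dually, $h^bX$ is finitely presented for $X\in\mathcal T_{\le b}$.

The category $\mathcal T$ lies in the derived category $D(\mathcal P)$ of dg modules, whose standard t-structure has homology functors $h_i$. Similarly $\mathcal T^{op}\subseteq D(\mathcal P^{op})$. Hence
$$\begin{aligned}\operatorname{Hom}(X,Y)&=\operatorname{Hom}(h_0X,h_0Y)&&\text{if }X\in\mathcal T_{\ge0}\text{ and }h_iY=0\ (i\ne0),\\ \operatorname{Hom}(Y,X)&=\operatorname{Hom}(h^bX,h^bY)&&\text{if }X\in\mathcal T_{\le b}\text{ and }h^iY=0\ (i\ne b).\end{aligned}\tag{2.2}$$
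In particular, $d$-defects lie in $\mathcal T_{[0,d+1]}$ and are determined by either $h_0$ or $h^{d+1}$. Extensions of $d$-defects correspond to extensions of these modules. The notion of defect class is self-dual, via $S\mapsto S[-d-1]$ viewed in $\mathcal T^{op}$.

## 3. Proof of Theorem A

From the definitions, $\mathcal C_{j+1}\subseteq\mathcal C_j\subseteq\Omega^j\mathcal A$.

**Lemma 3.1.** *Let $\operatorname{wdom}\mathcal A\ge n$ and $0\le j\le n$.*

1. *$\mathcal C_j=\Omega^j\mathcal A$, and this subcategory is extension-closed and cancellative.*
2. *If $X\to P\to Y$ is a conflation with $X\in\mathcal C_{j+1}$ and $P\in\mathcal P$, then $Y\in\mathcal C_j$.*

*Proof.* (1) We use induction on $j$, the case $j=0$ being trivial. Call an inflation *good* if its cone lies in $\mathcal C_{j-1}$. By induction, good inflations compose, and $\Omega^j\mathcal A$ consists of the objects with a good inflation to a projective.

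Let $f:X\to P$ be good, with $P$ projective, and let $\delta\in\mathbb E(Z,X)$. Since $P\in\mathcal C_j$, some good $g:P\to P'$ kills $f_*\delta$. Then $gf$ shows that $X\in\mathcal C_j$.

Let $X'\to X\to X''$ be a conflation with ends in $\mathcal C_j$. Push it out along a good $X'\to P'$ that kills its class. This gives a good inflation $X\to P'\oplus X''$. Composing with a good $P'\oplus X''\to P'\oplus P''$ shows that $X\in\mathcal C_j$.

If $X\oplus Y$ and $Y$ lie in $\mathcal C_j$, then $X\in\mathcal A$ and $X\to X\oplus Y$ is good. So $X\in\mathcal C_j$.

(2) Choose a conflation $X\to P'\to L$, with $L\in\mathcal C_j$, that kills the class of the given one. The pushout of the two is $P'\oplus Y$, and it is an extension of $L$ by $P$. Apply (1). ∎

Consider any pair $(\mathcal K,\mathcal Z)$ with $\mathcal Z$ localizing of finite type and $\mathcal A^{(0)}=\mathcal K$. Dense morphisms compose. A module whose elements are all killed by dense morphisms is a quotient of a sum of modules $\operatorname{coker}h^0g\in\mathcal Z$, so it lies in $\mathcal Z$. Thus $\mathcal Z$ is determined by the dense morphisms in $\mathcal P$, and hence by its finitely presented members.

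For a triangle $X\xrightarrow fP\to Y$ with $P\in\mathcal P$, we have $h^1Y=\operatorname{coker}h^0f$ and $h^{i+1}Y=h^iX$ for $i\ge1$. Together with Lemma 2.3, this gives:

* **(i)** The fibre of a right $\mathcal P$-approximation of an object of $\mathcal A^{(m+1)}$ lies in $\mathcal A^{(m)}$.
* **(ii)** The cone of a dense morphism $X\to P$ with $X\in\mathcal A^{(m)}$ lies in $\mathcal A^{(m+1)}$.

In particular, each $\mathcal A^{(m)}$ is $\mathcal P$-resolving.

**From pairs to categories.** Let $(\mathcal K,\mathcal Z)$ be $n$-admissible and put $\mathcal A=\mathcal A^{(n)}$. By Lemma 2.2, $D^b(\mathcal A)=D^b(\mathcal K)$.

Suppose $X\in\mathcal A^{(m)}$ is projective in $\mathcal A$, where $1\le m\le n$. By (i), $X\oplus X_1\in\mathcal P$ for some $X_1\in\mathcal A^{(m-1)}$, so $X\in\mathcal A^{(m-1)}$. Hence $X\in\mathcal K$, and so $X\in\mathcal P$.

We show that $\mathcal A^{(n-j)}\subseteq\mathcal C_j$ by induction on $j$. Let $j\ge1$, $X\in\mathcal A^{(n-j)}$ and $\delta\in\mathbb E(Z,X)$. Choose a dense $f:X\to P$. The element $f_*\delta\in(h^1Z)(P)$ is killed by a dense $g:P\to P'$. By (ii), the cone of $gf$ lies in $\mathcal A^{(n-j+1)}\subseteq\mathcal C_{j-1}$, as required.

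Using (i), we obtain $\mathcal K\subseteq\mathcal C_n\subseteq\Omega^n\mathcal A\subseteq\mathcal K$. So $\operatorname{wdom}\mathcal A\ge n$ and $\Omega^n\mathcal A=\mathcal K$. A morphism in $\mathcal P$ is an inflation of $\mathcal A$ exactly when it is dense, so $\mathcal Z_{\mathcal A}=\mathcal Z$.

**From categories to pairs.** Let $\operatorname{wdom}\mathcal A\ge n$, and put $\mathcal K=\Omega^n\mathcal A$ and $\mathcal Z=\mathcal Z_{\mathcal A}$. By Lemma 3.1, $\mathcal K$ is $\mathcal P$-resolving, with projectives $\mathcal P$. It generates $D^b(\mathcal A)$, so $D^b(\mathcal K)=D^b(\mathcal A)$.

Since inflations compose, $\mathcal Z$ is closed under submodules, quotients, extensions and sums. For $Z\in\mathcal A$ we have $h^1Z\in\mathcal Z$, because $\mathcal P\subseteq\mathcal C_1$. Dimension shifting gives $h^iZ\in\mathcal Z$ for all $i>0$. Consequently:

* inflations into projectives are dense, so $\mathcal Z$ is of finite type;
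* $\mathcal A^{(0)}=\mathcal K$ and $\mathcal A\subseteq\mathcal A^{(n)}$.

We show that $\mathcal A^{(m)}\subseteq\mathcal C_{n-m}$ for $0\le m\le n$, by induction on $m$. The case $m=0$ is Lemma 3.1. For $m\ge1$ and $X\in\mathcal A^{(m)}$, take a triangle
$$X_1\xrightarrow uP\to X\xrightarrow\delta X_1[1],\qquad X_1\in\mathcal A^{(m-1)}\subseteq\mathcal C_{n-m+1}.$$
There is an inflation $f:X_1\to Q$ with $Q$ projective. The element $f[1]\delta\in(h^1X)(Q)$ is killed by an inflation $g:Q\to Q'$. So $gf$ factors through $u$. By Lemma 2.1, $u$ is an inflation of $\mathcal A$. By Lemma 3.1(2), $X\in\mathcal C_{n-m}$.

The case $m=n$ gives $\mathcal A^{(n)}=\mathcal A$. The case $m=n-1$ gives admissibility. This proves the bijection.

**The supplements.** Statements (a) and (b) follow by dimension shifting. In case (a), Lemma 2.2 gives $D^b(\mathcal K)=\operatorname{tr}\mathcal P$.

For (c), write $\mathcal Z_{\mathcal I}=\{U:U(\mathcal I)=0\}$. Suppose $\operatorname{dom.dim}\mathcal A\ge1$, and let $\mathcal I$ be the projective-injectives. Each $P$ has an inflation into $\mathcal I$. It is a left approximation, and it shows that $\mathcal Z_{\mathcal I}\subseteq\mathcal Z_{\mathcal A}$. Inflations starting in $\mathcal I$ split, which gives the reverse inclusion.

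Conversely, let $\mathcal I\subseteq\mathcal P$ be covariantly finite and summand-closed. Left approximations $P\to I$ are dense for $\mathcal Z_{\mathcal I}$, so this class is of finite type. A morphism $X\to P$ is dense exactly when the composite $X\to P\to I$ is a left $\mathcal I$-approximation. This gives the stated form of admissibility.

The objects of $\mathcal I$ are injective in $\mathcal A^{(n)}$ by definition. By (ii), $n$ successive left $\mathcal I$-approximations starting from a projective are inflations. So $\operatorname{dom.dim}\mathcal A\ge n$, and every projective-injective lies in $\mathcal I$. ∎

## 4. From defect classes to cluster tilting subcategories

Let $\mathcal S$ be a defect class on $\mathcal P$. A surjection between finitely presented modules has finitely generated kernel. So $h_0\mathcal S$ is closed under kernels, cokernels, extensions and summands.

It follows that the triangulated subcategory $\mathcal N$ generated by $\mathcal S$ consists of the objects whose $h_i$ all lie in $h_0\mathcal S$ and almost all vanish. It is thick and closed under truncation in $D(\mathcal P)$. The dual description in terms of the $h^i$ also holds.

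Objects of $\mathcal N\cap\mathcal T_{\ge0}$ are iterated extensions of objects $S[j]$ with $S\in\mathcal S$ and $j\ge0$. Therefore
$$\operatorname{Hom}(\mathcal N\cap\mathcal T_{\ge0},\mathcal T_{\le d})=0,\qquad\mathcal N\cap\mathcal T_{[0,d+1]}=\mathcal S.\tag{4.1}$$
For the second equality, the first shows that such an object has $h^i=0$ for $i\ne d+1$, and its $h^{d+1}$ lies in $h^{d+1}\mathcal S$.

Let $\pi:\mathcal T\to\mathcal D=\mathcal T/\mathcal N$ be the quotient, enhanced by the dg quotient.

**Lemma 4.1.** *Let $X\in\mathcal T_{\ge0}$ and $Y\in\mathcal T$.*

1. *Every morphism $\pi X\to\pi Y$ is represented by a roof $X\xleftarrow sX'\to Y$ with $X'\in\mathcal T_{\ge0}$ and $\operatorname{cone}s\in\mathcal N\cap\mathcal T_{\ge0}$.*
2. *The map $\operatorname{Hom}(X,Y)\to\operatorname{Hom}(\pi X,\pi Y)$ is injective for $Y\in\mathcal T_{\le d}$ and bijective for $Y\in\mathcal T_{\le d-1}$.*

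*Proof.* A morphism $X\to N$ with $N\in\mathcal N$ factors through the truncation $N_+$ of $N$ to homological degrees $\ge0$. The image $L$ of $h_0X$ in $h_0N$ is finitely generated, so $h_0N/L=h_0S$ with $S\in\mathcal S$. Let $N'$ be the fibre of $N_+\to S$. Then $N'\in\mathcal N\cap\mathcal T_{\ge0}$ and $h_0N'=L$. By (2.2), our morphism factors through a morphism $X\to N'$, which is surjective on $h_0$. Its fibre $X'$ therefore lies in $\mathcal T_{\ge0}$.

Given a roof $X\leftarrow X''\to Y$, apply this to $X\to\operatorname{cone}(X''\to X)$. Then $X'\to X$ factors through $X''$, which proves (1).

A morphism $X\to Y$ killed by $\pi$ factors through $\mathcal N$, hence through some $N'$ as above. So (4.1) gives injectivity. The obstruction to extending $X'\to Y$ to $X$ lies in $\operatorname{Hom}(N',Y[1])$, so (4.1) also gives surjectivity. ∎

Put $\mathcal D_{\ge0}=\pi\mathcal T_{\ge0}$ and $\mathcal D_{\le0}=\pi\mathcal T_{\le0}$. By Lemma 4.1(1), any extension of objects of $\mathcal D_{\ge0}$ is the image of an extension in $\mathcal T_{\ge0}$. So $\mathcal D_{\ge0}$ is extension-closed. It is closed under $[1]$, hence under cones, and is therefore cancellative. The dual statements hold for $\mathcal D_{\le0}$. Thus
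$$\mathcal E=\mathcal D_{\ge0}\cap\mathcal D_{\le0}$$
is an exact dg category. By Lemma 4.1(2), $\pi$ identifies the dg category $\mathcal P$ with a full dg subcategory $\mathcal M\subseteq\mathcal E$.

**Lemma 4.2.** *If $X\in\mathcal T_{\ge0}$ and $\pi X\in\mathcal E$, then $h^iX\in h^{d+1}\mathcal S$ for all $i>0$. Moreover, $\mathcal E\subseteq\pi\mathcal T_{[0,d-1]}$.*

*Proof.* By the dual of Lemma 4.1(1), there is a triangle $N\to X\to Y$ with $N\in\mathcal N$ and $Y\in\mathcal T_{\le0}$. Then $h^iX\cong h^iN$ for $i>0$, which proves the first claim.

Truncation in $D(\mathcal P^{op})$ gives $N''\to N$, bijective on $h^i$ for $i\ge d$, with $h^iN''=0$ for $i<d$. The object $N''$ is an iterated extension of objects $S[i-d-1]$ with $i\ge d$. So it lies in $\mathcal N\cap\mathcal T_{\ge-1}$. The cone $C$ of $N''\to X$ therefore lies in $\mathcal T_{\ge0}$, and $h^iC=0$ for $i\ge d$. Hence $C\in\mathcal T_{[0,d-1]}$ and $\pi C\cong\pi X$. ∎

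**Proposition 4.3.** *We have $D^b(\mathcal E)=\mathcal D$, and $\mathcal M$ is $d$-cluster tilting in $\mathcal E$.*

*Proof.* Let $X\in\mathcal T_{\ge0}$ with $\pi X\in\mathcal E$, and take a triangle
$$X_1\to P\to X\qquad(X_1\in\mathcal T_{\ge0},\ P\in\mathcal P).\tag{4.2}$$
Since $\pi X_1\in\pi X[-1]*\pi P\subseteq\mathcal D_{\le0}$, its image is a conflation of $\mathcal E$.

By Lemma 4.1(1), any morphism of positive degree between objects of $\mathcal E$ is isomorphic to the image of some $X\to Y[i]$ with $X,Y\in\mathcal T_{\ge0}$. This is killed by $P\to X$. So $\mathcal E$ is effaceable, and Lemma 2.2 gives $D^b(\mathcal E)=\mathcal D$.

Lemma 4.1(2) now gives $\mathbb E^i(\mathcal M,\mathcal M)=0$ for $0<i<d$. Write an object of $\mathcal E$ as $\pi X$ with $X\in\mathcal T_{[0,d-1]}$. By the same lemma, the deflation $\pi P\to\pi X$ from (4.2) is a right $\mathcal M$-approximation. If $\mathbb E^i(\pi X,\mathcal M)=0$ for $0<i<d$, that lemma gives $h^iX=0$ for these $i$. Then $X\in\mathcal P$ by (2.1). The remaining conditions are dual. ∎

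## 5. From cluster tilting subcategories to defect classes

Let $\mathcal M$ be $d$-cluster tilting in an arbitrary exact dg category $\mathcal E$. Write $\mathcal P$ for the connective dg category $\mathcal M$. The inclusion extends, at the dg level, to a functor $\Phi:\mathcal T=\operatorname{tr}\mathcal P\to D^b(\mathcal E)$. Put
$$\mathcal S=\{S\in\mathcal T_{[0,d+1]}:\Phi S=0\}.$$

**Lemma 5.1.** *For $X\in\mathcal T_{\ge0}$, the map $\operatorname{Hom}(X,Y)\to\operatorname{Hom}(\Phi X,\Phi Y)$ is injective for $Y\in\mathcal T_{\le d}$ and bijective for $Y\in\mathcal T_{\le d-1}$. In particular, $\mathcal S$ consists of $d$-defects.*

*Proof.* Let $C(X,Y)$ be the cone of the map of Hom complexes. For $P,P'\in\mathcal P$, that map is bijective on $H^i$ for $i<d$, and its source has $H^d=0$. So $H^iC(P,P')=0$ for $i<d$. By dévissage, $H^iC(X,Y)=0$ for $i\le0$, $X\in\mathcal T_{\ge0}$ and $Y\in\mathcal T_{\le d-1}$. This gives the first assertion.

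For $S\in\mathcal S$, it follows that $\operatorname{Hom}(P,S[-i])=0$ for $i\ge1$ and $\operatorname{Hom}(S,P[i])=0$ for $i\le d$. ∎

Let $\mathcal L$ be the extension closure of the subcategories $\mathcal E[-i]$, $i\ge0$.

**Lemma 5.2.** *We have $\mathcal E\subseteq\Phi\mathcal T_{[0,d-1]}\cap\Phi\mathcal T_{[1-d,0]}$ and $\Phi\mathcal T_{\ge0}\cap\mathcal L=\mathcal E$.*

*Proof.* For $X_0\in\mathcal E$, choose conflations $X_{j+1}\to P_j\to X_j$ given by right approximations. Inductively, $\mathbb E^i(\mathcal M,X_j)=0$ for $1\le i\le j\le d-1$. So $X_{d-1}\in\mathcal M$. Using Lemma 5.1, lift the morphisms $X_{j+1}\to P_j$ to $\mathcal T$ for $j=d-2,\dots,0$, taking cones at each step. This gives $X_0\in\Phi\mathcal T_{[0,d-1]}$. Dually, $X_0\in\Phi\mathcal T_{[1-d,0]}$.

Next, every morphism $W\to Y$ with $W\in\mathcal L[-1]$ and $Y\in\mathcal E$ is killed by an inflation out of $Y$. Indeed, this holds for $W\in\mathcal E[-i]$ with $i\ge1$, and it passes to extensions because inflations compose.

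Let $X\in\mathcal T_{[0,m]}$ with $\Phi X\in\mathcal L$. We show $\Phi X\in\mathcal E$ by induction on $m$, the case $m=0$ being clear. Take a triangle $X_1\to P\to X$ with $X_1\in\mathcal T_{[0,m-1]}$. Then $\Phi X_1\in\mathcal L$, so $\Phi X_1\in\mathcal E$. An inflation killing $\Phi X[-1]\to\Phi X_1$ factors through $\Phi X_1\to P$. By Lemma 2.1 the latter is an inflation, so $\Phi X\in\mathcal E$. ∎

**Lemma 5.3.** *The following are equivalent for a right module $U$:*

* *(a) $U\in h_0\mathcal S$;*
* *(b) $U\cong h_0C$ for some $C\in\mathcal T_{\ge0}$ with $\Phi C=0$;*
* *(c) $U\cong\operatorname{coker}h_0g$ for a deflation $g:P_1\to P_0$ between objects of $\mathcal M$;*
* *(d) $U$ is finitely presented, and each of its elements is killed by a deflation between objects of $\mathcal M$.*

*Every morphism of $\mathcal M$ that presents such a module is a deflation. The class $\mathcal S$ is a defect class.*

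*Proof.* (a)⇒(b) is trivial.

(b)⇒(c). Take triangles $C_1\to P_0\to C$ and $C_2\to P_1\to C_1$ with $C_1,C_2\in\mathcal T_{\ge0}$. The composite $g:P_1\to P_0$ presents $h_0C$. Since $\Phi C_1\cong P_0$, the fibre of $\Phi g$ is $\Phi C_2$. It lies in $\Phi\mathcal T_{\ge0}\cap\mathcal L=\mathcal E$.

(c)⇒(a). Write the fibre of $g$ in $\mathcal E$ as $\Phi K$ with $K\in\mathcal T_{[0,d-1]}$. Lift its inflation to $K\to P_1$, with cone $C_1$. The induced isomorphism $\Phi C_1\to P_0$ lifts to a morphism $C_1\to P_0$ extending $g$. Its cone lies in $\mathcal S$ and has $h_0=U$.

(c)⇒(d). Lift $x\in U(Q)$ to $Q\to P_0$, and pull back $g$ to a deflation $Y\to Q$. A morphism $Q'\to Q$ kills $x$ exactly when it factors through $Y$. Compose with a deflation $Q_1\to Y$ that is a right $\mathcal M$-approximation. The resulting deflation $Q_1\to Q$ kills $x$, and it presents the submodule generated by $x$.

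(d)⇒(c). Let $g:P_1\to P_0$ be any presentation of $U$. A deflation killing the generator in $U(P_0)$ factors through $g$. So $g$ is a deflation by Lemma 2.1.

By (d), $h_0\mathcal S$ is closed under extensions and under quotients by finitely generated submodules. Since $\mathcal P$ is additive, a finitely generated submodule is generated by one element. The proof of (c)⇒(d) shows that it satisfies (c). Thus $h_0\mathcal S$ is Serre, and dually so is $h^{d+1}\mathcal S$. ∎

**Proof of (1)↔(2) in Theorem B.** Starting from $(\mathcal P,\mathcal S)$, Proposition 4.3 identifies $\Phi$ with $\pi$. By (4.1) we recover $\mathcal S$.

Conversely, start from $(\mathcal E,\mathcal M)$. Apply §4 to its defect class, obtaining $\mathcal N$, $\mathcal D$ and $\mathcal E'\subseteq\mathcal D$.

*We have $\ker\Phi=\mathcal N$.* Clearly $\mathcal N\subseteq\ker\Phi$. Let $\Phi C=0$; after shifting, $C\in\mathcal T_{[0,m]}$. If $m\le d+1$, then $C\in\mathcal S$. Otherwise, Lemma 5.3 and (2.2) give a morphism $C\to S$, with $S\in\mathcal S$, that is bijective on $h_0$. Its fibre lies in $\mathcal T_{[1,m]}\cap\ker\Phi$. Induction on $m$ gives $C\in\mathcal N$.

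So $\Phi$ induces, at the dg level, a functor $G:\mathcal D\to D^b(\mathcal E)$ that reflects isomorphisms. By Lemmas 4.1 and 5.1,
$$G\text{ is bijective on }\operatorname{Hom}(X,Y)\quad\text{for }X\in\mathcal D_{\ge0},\ Y\in\mathcal D_{\le0}.\tag{5.1}$$

*The essential image of $\mathcal E'$ is $\mathcal E$.* Lemma 5.2 gives $G\mathcal E'\subseteq\mathcal E$. It also writes any $X\in\mathcal E$ as $GX'\cong GX''$ with $X'\in\mathcal D_{\ge0}$ and $X''\in\mathcal D_{\le0}$. By (5.1) this isomorphism lifts, so $X'\cong X''$ lies in $\mathcal E'$.

*$G$ is bijective on $\operatorname{Hom}(X,Y[i])$ for $X,Y\in\mathcal E'$ and $i\le1$.* For $i\le0$ this is (5.1). A conflation of $\mathcal E'$ whose image splits is itself split, which gives injectivity for $i=1$. Given a conflation $GY\to GZ\to GX$, lift its inflation to $Y\to Z$, with cone $C\in\mathcal D_{\ge0}$. The isomorphism $GC\to GX$ completing the morphism of triangles lifts by (5.1) to an isomorphism $C\to X$. This gives surjectivity.

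By Lemma 2.2, $G$ is a quasi-equivalence. It carries $\mathcal E'$ onto $\mathcal E$ and is compatible with the inclusions of $\mathcal M$. ∎

## 6. The Auslander side

**From (2) to (3).** Keep the notation of §4, and put
$$\mathcal A=\{X\in\mathcal T_{[0,d+1]}:\pi X\in\mathcal E\}.$$
By (4.2) and Lemma 2.3, $\mathcal A$ is $\mathcal P$-resolving. So $D^b(\mathcal A)=\mathcal T$. By (2.1), its projectives are $\mathcal P$, and $\operatorname{pd}X\le m$ if and only if $X\in\mathcal T_{\le m}$. In particular $\operatorname{gl.dim}\mathcal A\le d+1$.

Let $X\in\mathcal A\cap\mathcal T_{[0,m]}$ with $m\le d$, and let $\delta:Z\to X[1]$ with $Z\in\mathcal A$. Choose an inflation of $\mathcal E$ that kills $\pi\delta$, and follow it by an inflation into $\mathcal M$. By Lemma 4.1(2), the composite lifts to $f:X\to P$. The same lemma gives $f[1]\delta=0$, since $P[1]\in\mathcal T_{\le d}$. The cone of $f$ lies in $\mathcal A\cap\mathcal T_{[0,m+1]}$. By descending induction on $m$,
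$$\mathcal A\cap\mathcal T_{[0,m]}\subseteq\mathcal C_{d+1-m}.$$
Hence $\operatorname{wdom}\mathcal A\ge d+1$.

For $X\in\mathcal A$, Lemma 4.2 and (2.2) give a morphism $S\to X$, with $S\in\mathcal S$, that is bijective on $h^{d+1}$. If $X\in\mathcal S_{\mathcal A}$, it is an isomorphism. So $\mathcal S_{\mathcal A}=\mathcal S$, and (C3) holds. In general its cone $Y$ lies in $\mathcal T_{[0,d]}$ and satisfies $\pi Y\cong\pi X$. This proves (C1).

Given $P\to S$, let $S'\in\mathcal S$ correspond to its image in $h_0S$. The cone of $S'\to S$ lies in $\mathcal S$. The fibre of $P\to S'$ lies in $\mathcal T_{[0,d]}$ and has image $\pi P$ in $\mathcal D$. This proves (C2).

**From (3) to (2).** Let $\mathcal A$ be as in (3), and put $\mathcal S=\mathcal S_{\mathcal A}$ and $\mathcal Z=\mathcal Z_{\mathcal A}$. By Theorem A,
$$\mathcal A=\{X\in\mathcal T_{[0,d+1]}:h^iX\in\mathcal Z\text{ for }i>0\}.\tag{6.1}$$
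By (C3), $\mathcal S$ consists of $d$-defects. We claim that
$$h^{d+1}\mathcal S=\{\text{finitely presented members of }\mathcal Z\}.\tag{6.2}$$
The inclusion $\subseteq$ is clear. A module $U$ on the right is $h^1Y^1$, where $Y^1\in\mathcal A^{(1)}$ is the cone of a morphism presenting $U$. Successive cones of dense morphisms give $Y^j\in\mathcal A^{(j)}$ with $h^jY^j=U$, for $j\le d+1$. Applying (C1) to $Y^{d+1}$ gives $S\in\mathcal S$ with $h^{d+1}S=U$.

By (6.2), $h^{d+1}\mathcal S$ is closed under extensions and under quotients by finitely generated submodules $L$. Such a quotient map is induced by a morphism $S'\to S$ in $\mathcal S$. Its cone $C$ lies in $\mathcal T_{\le d+1}$ and has $h^{d+1}C=L$. So $L$ is finitely presented and belongs to $h^{d+1}\mathcal S$. Thus this class is Serre.

The class $\mathcal S$ is extension-closed, hence so is $h_0\mathcal S$. A finitely generated submodule $L\subseteq h_0S$ is the image of some $P\to S$. Factor this as $P\to S'\to S$ by (C2). The cone $S''\in\mathcal A$ of $S'\to S$ has $h^iS''=0$ for $i\le d$, so $S''\in\mathcal S$. By (C3),
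$$0\to h_0S'\to h_0S\to h_0S''\to0$$
is exact. Since $P\to S'$ is a deflation, $h_0S'=L$. So $\mathcal S$ is a defect class.

Let $\mathcal A'$ be the category constructed from $(\mathcal P,\mathcal S)$. It satisfies (3), and $\mathcal S_{\mathcal A'}=\mathcal S$. By (6.2), $\mathcal Z_{\mathcal A'}$ and $\mathcal Z_{\mathcal A}$ have the same finitely presented members, so they are equal. By (6.1), $\mathcal A'=\mathcal A$. This proves (2)↔(3).

**Injectives.** A morphism of $\mathcal P$ is an inflation in $\mathcal A$ exactly when it is one in $\mathcal E$.

An injective of $\mathcal E$ lies in $\mathcal M$, and it is injective in $\mathcal A$ by Lemma 4.1(2). Conversely, let $I$ be projective-injective in $\mathcal A$. Any inflation $I\to Y$ in $\mathcal E$ splits, because its composite with an inflation $Y\to P$ splits. So the injectives of $\mathcal E$ are the projective-injectives of $\mathcal A$.

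Every object of $\mathcal E$ has an inflation into $\mathcal M$. Hence $\mathcal E$ has enough injectives exactly when $\operatorname{dom.dim}\mathcal A\ge1$. By Theorem A(c), this is equivalent to $\operatorname{dom.dim}\mathcal A\ge d+1$. ∎

## 7. $d$-exact dg categories

The notion of $d$-exact dg category is due to Mochizuki and Nakaoka [MN]. We use the following dg form of Jasso's axioms [Ja]. Item (4) of Theorem B refers to this formulation; no result of [MN] is used.

Replace $\mathcal P$ by a quasi-equivalent model with Hom complexes in non-positive degrees and with strict direct sums. A *$d$-exact sequence* is a one-sided twisted complex
$$X=(X_{d+1}\to\dots\to X_0),$$
with $X_i$ in degree $-i$, that is a $d$-defect in $\mathcal T$. The two vanishing conditions express left and right exactness.

A *morphism* of such sequences is a closed morphism $f$ of degree zero. Its *ends* are the classes $(f_{d+1},f_0)$ in $H^0\mathcal P$. A *$d$-exact structure* is a class $\mathcal X$ of $d$-exact sequences satisfying the following axioms.

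* **(E0)** $0\in\mathcal X$. If $X\to Y$ is a morphism of $d$-exact sequences with identity ends and $X\in\mathcal X$, then $Y\in\mathcal X$.
* **(E1)** The last differentials $X_1\to X_0$ of members of $\mathcal X$, called $\mathcal X$-deflations, are closed under composition in $H^0\mathcal P$. So are the first differentials.
* **(E2)** For $X\in\mathcal X$ and $c:Q\to X_0$, there is a *$d$-pullback*: a morphism $f:Y\to X$ with $Y\in\mathcal X$, with ends $(1,c)$, and with left exact cone. The last condition means $h_i(\operatorname{cone}f)=0$ for $i>0$, or equivalently that $h_0f$ is injective. Dually, there are $d$-pushouts.

The next proposition completes the proof of Theorem B.

**Proposition 7.1.** *Taking the isomorphism closure in $\mathcal T$ is a bijection from $d$-exact structures on $\mathcal P$ to defect classes on $\mathcal P$.*

*Proof.* A sequence $X$ has canonical morphisms $\iota:X_0\to X$ and $\rho:X\to X_{d+1}[d+1]$. They generate $h_0X$ and $h^{d+1}X$, and the end differentials present these modules. We need one observation.

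**(H)** *If $\varphi:Y\to X$ in $\mathcal T$ satisfies $\varphi\iota=\iota c$ and $\rho\varphi=a[d+1]\rho$, then it has a representative with ends $(a,c)$.*

Indeed, for any representative $f$, the difference $f_0-c$ factors through $X_1\to X_0$, and $f_{d+1}-a$ factors through $Y_{d+1}\to Y_d$. Modify $f$ by the boundary of the homotopy with the resulting components $Y_0\to X_1$ and $Y_d\to X_{d+1}$, taken with suitable signs.

*The map is well defined.* Let $\mathcal S$ be the closure of $\mathcal X$. By (E2), both $h_0\mathcal S$ and $h^{d+1}\mathcal S$ are closed under finitely generated submodules.

For a pullback $f:Y\to X$, the map $h^{d+1}f$ is surjective. So $C=\operatorname{cone}f$ is a $d$-defect, and $h^{d+1}C$ is a finitely generated submodule of $h^{d+1}X$. Thus $C\in\mathcal S$. Since $h_0C=h_0X/h_0Y$, this gives closure of $h_0\mathcal S$ under the required quotients.

Let $0\to U'\to U\to U''\to0$ have ends in $h_0\mathcal S$, and choose a surjection $h_0P_0\to U$. By (E2), the induced surjection onto $U''$ is presented by an $\mathcal X$-deflation $P_1\to P_0$. Likewise, the induced surjection $h_0P_1\to U'$ is presented by an $\mathcal X$-deflation $P_2\to P_1$. By (E1), the module presented by $P_2\to P_0$ lies in $h_0\mathcal S$. It surjects onto the finitely presented module $U$, so $U\in h_0\mathcal S$. Hence $h_0\mathcal S$ is Serre, and dually so is $h^{d+1}\mathcal S$.

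*Injectivity.* Let $X$ be a $d$-exact sequence isomorphic in $\mathcal T$ to some $Y\in\mathcal X$. We show that $X\in\mathcal X$.

Pull back $Y$ along a lift $X_0\to Y_0$ of $X_0\to X\cong Y$. The pullback $Y'\to Y$ is bijective on $h_0$. So we get an isomorphism $\psi:Y'\to X$ with $\psi\iota=\iota$.

Choose $a:Y'_{d+1}\to X_{d+1}$ with $a[d+1]\rho=\rho\psi$. The pushout $Y'\to Y''$ along $a$ is bijective on $h^{d+1}$. We obtain an isomorphism $Y''\to X$ compatible with both $\iota$ and $\rho$. By (H) and (E0), $X\in\mathcal X$.

*Surjectivity.* Given $\mathcal S$, let $\mathcal X$ consist of all sequences whose class lies in $\mathcal S$. Its closure is $\mathcal S$, because $\mathcal S\subseteq\mathcal T_{[0,d+1]}$.

In (E0), $h_0Y$ is a finitely presented quotient of $h_0X$, so $Y\in\mathcal S$.

Let $(\mathcal E,\mathcal M)$ correspond to $\mathcal S$. By Lemma 5.3 and the construction in its step (c)⇒(a), the $\mathcal X$-deflations are exactly the deflations of $\mathcal E$ between objects of $\mathcal M$. This and its dual give (E1).

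For (E2), factor $\iota c$ as $Q\xrightarrow iS\xrightarrow jX$, where $S\in\mathcal S$ corresponds to the image in $h_0X$. The cone of $j$ lies in $\mathcal S$, so $\rho j$ generates $h^{d+1}S$. The cone $W$ of $i$ lies in $\mathcal T_{[1,d+1]}$ and has $h^{d+1}W=h^{d+1}S$. Hence $\rho j$ factors through a morphism $W\to X_{d+1}[d+1]$, whose fibre $V$ lies in $\mathcal T_{[1,d]}$.

Represent $V$ by a twisted complex, and form
$$W=\operatorname{cone}(X_{d+1}[d]\to V),\qquad S=\operatorname{cone}(W[-1]\to Q).$$
This represents $S$ by a sequence with $\iota=i$ and with $\rho$ equal to $\rho j$. By (H), $j$ is represented by the required pullback. Pushouts are dual. ∎

## 8. Consequences

**The two extreme cases.** Suppose $\mathcal P$ is concentrated in degree zero. Then $\operatorname{Hom}(\mathcal T_{\ge0},\mathcal T_{\le-1})=0$. By Lemma 4.1(2), $\mathcal E$ has no negative extensions, so it is a Quillen exact category. This is the case of [Kv].

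Next, $\mathcal E=\mathcal D$ if and only if all morphisms $0\to P$ are deflations and all morphisms $P\to0$ are inflations. Indeed, these conditions make $\mathcal D_{\ge0}$ and $\mathcal D_{\le0}$ closed under both shifts. By Lemma 5.3, this happens exactly when $h_0\mathcal S$ and $h^{d+1}\mathcal S$ contain all finitely presented modules. This is the case of [To].

**Corollary 8.1.** *Every additive dg category has a greatest $d$-exact structure.*

This was known for idempotent complete ordinary categories [Kl] and for $d=1$ [C1].

*Proof.* We show that the extension closure of the union of all defect classes is a defect class. Let $0\to U'\to U\to U''\to0$ be exact, with $U'$ and $U''$ shorter iterated extensions, and let $L\subseteq U$ be finitely generated. By induction, the image of $L$ in $U''$ lies in the closure. It is therefore finitely presented, so $L\cap U'$ is finitely generated. By induction again, $L$ and $U/L$ are extensions of members of the closure. The argument for left modules is the same. ∎

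Now let $k$ be a field and $\Gamma$ a connective dg algebra with $\dim H^0\Gamma<\infty$. Put $\mathcal P=\operatorname{add}\Gamma$, so that $\mathcal T=\operatorname{per}\Gamma$ [Bo]. Call a simple $H^0\Gamma$-module $S$ *$(d+1)$-regular* if it is perfect over $\Gamma$ and $\operatorname{RHom}_\Gamma(S,\Gamma)[d+1]$ is a simple module on the other side.

**Corollary 8.2.**

1. *The realizations of $\operatorname{add}\Gamma$ as a $d$-cluster tilting subcategory of an exact dg category $\mathcal E$, up to equivalence under $\operatorname{add}\Gamma$, correspond bijectively to sets $\Sigma$ of isomorphism classes of $(d+1)$-regular simple right modules. We have $D^b(\mathcal E)=\operatorname{per}\Gamma/\operatorname{thick}\Sigma$, and $\mathcal E$ has enough projectives and injectives.*
2. *For an idempotent $e\in H^0\Gamma$, the pair $(\operatorname{add}\Gamma,\operatorname{add}e\Gamma)$ has the form $(\mathcal M,\operatorname{inj}\mathcal E)$, with $\mathcal M$ $d$-cluster tilting in $\mathcal E$, if and only if every simple left module killed by $e$ is $(d+1)$-regular.*

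*Proof.* Here Serre classes are ordinary Serre subcategories of finite-dimensional modules, so they are determined by their simples. For a defect class, (2.2) gives a duality between $h_0\mathcal S$ and $h^{d+1}\mathcal S$. A duality preserves simple objects, so the simples in $h_0\mathcal S$ are regular. Conversely, the extension closure of a set $\Sigma$ of regular simples is a defect class. Theorem B gives the bijection.

Let $\mathcal I\subseteq\mathcal P$ consist of the objects on which the duals of the members of $\Sigma$ vanish. By Lemma 4.2 they are injective in $\mathcal A$, and by §6 they are injective in $\mathcal E$. For a left $\mathcal I$-approximation $g:P\to I$, the module $\operatorname{coker}h^0g$ vanishes on $\mathcal I$, so it lies in $h^{d+1}\mathcal S$. By the dual of Lemma 5.3, $g$ is an inflation. Thus $\mathcal E$ has enough injectives and $\operatorname{inj}\mathcal E=\mathcal I$, which gives (2). Projectives are dual. ∎

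For example, suppose $\Gamma$ is also smooth and $(d+1)$-Calabi–Yau. Then every simple is regular, and the full set of simples gives the cluster category of Amiot and Guo. Every nonempty proper subset gives an ambient category that is neither pretriangulated nor concentrated in degree zero, and so lies outside both extreme cases.
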